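\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\ASL}{ASL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\av}{av}

\title[Free path lengths in the periodic Lorentz gas]
{Free path lengths in the periodic Lorentz gas:
uniform rates and a sharp convergence criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

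\begin{abstract}
Marklof and Str\"ombergsson proved that the free path length in the periodic
Lorentz gas has a limit law as the scatterer radius $\rho$ tends to zero, for
a fixed lattice, starting point and distribution of directions. We let all
these data vary, and show that the universal law holds if and only if one
explicit lattice minimum $K$ tends to infinity. In every dimension $d\geq2$
the error is $O(K^{-\theta}\log^2K)$ with $\theta=(d-1)/(2d+2)$ and a constant
depending only on $d$. It follows that the law holds in every beam whose
aperture is large compared with $\rho$, which is optimal. We also find the
optimal rate for H\"older densities of small exponent. Ratner's theorems are
not used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{secIntro}

\subsection{The periodic Lorentz gas}

In the periodic Lorentz gas a point particle travels at unit speed among balls
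of radius $\rho$ centered at the points of a lattice $\cL\subset\R^d$,
$d\geq2$. All lattices in this paper have covolume one unless they arise as
sublattices. A particle that starts at $q\in\R^d$ with velocity $v\in S^{d-1}$
first meets a scatterer at time
\[
\tau(q,v;\rho)=\inf\{t>0: q+tv\in\cL+\cB^d_\rho\},
\]
where $\cB^d_\rho$ is the open ball of radius $\rho$ about the origin.

Marklof and Str\"ombergsson \cite[Theorem 1.1]{MS} proved that, for fixed
$\cL$, fixed $q\notin\cL$ and a fixed absolutely continuous probability
measure $\lambda$ on $S^{d-1}$, the limit
\begin{equation}\label{MSlimit}
\lim_{\rho\to0}\lambda(\{v:\rho^{d-1}\tau(q,v;\rho)\geq\xi\})
\end{equation}
exists for every $\xi\geq0$. If $q\notin\Q\cL$, it equals a universal function
$F(\xi)$, recalled in \eqref{Fdef}. Their proof rests on Ratner's measure
classification and gives no rate. Here we allow $\cL$, $q$ and the range of
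directions to change with $\rho$, determine exactly when the universal law
survives, and bound the error.

A \emph{beam} is a spherical cap $D=D(v_0,r)\subset S^{d-1}$ with center $v_0$
and angular radius $r\in(0,\pi]$. Let $\lambda_D$ be the uniform probability
measure on $D$. The pairs $(j,y)$ with $j\in\Z$ and $y\in\cL+jq$ form a lattice
in $\R^{d+1}$. Taking the minimum over its non-zero points, we define
\begin{equation}\label{Kdef}
K=K(\cL,q,\rho,D)=\min_{(j,y)\neq(0,0)}
\max\Bigl\{|j|,\ \frac{\dist(y,\R v_0)}{\rho},\ \frac{r\|y\|}{\rho}\Bigr\}.
\end{equation}
Thus $K$ is small if a short lattice vector points along the beam, or if $q$,
as seen along the beam, is close to a rational point of small denominator.
Minkowski's theorem gives
\begin{equation}\label{Mink}
K^{d+1}\ll r\rho^{-d}.
\end{equation}
Implied constants depend only on $d$ unless we say otherwise. Throughout,
\[
\theta=\frac{d-1}{2(d+1)}.
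\]

\begin{thm}\label{thmRate}
Let $\cL$, $q$, $\rho>0$, $D=D(v_0,r)$ and $\xi\geq0$ be arbitrary. Let
$\varphi:D\to[-1,1]$ have Lipschitz constant at most $1/r$. Then
\begin{equation}\label{rate}
\Bigl|\int_D\varphi(v)\Bigl(\mathbf 1\{\rho^{d-1}\tau(q,v;\rho)\geq\xi\}
-F(\xi)\Bigr)d\lambda_D(v)\Bigr|\ll K^{-\theta}\log^2(K+2).
\end{equation}
\end{thm}

The quantity $K$ accounts for every obstruction to the universal law.

\begin{thm}\label{thmIff}
Let $(\cL_n,q_n,\rho_n,D_n)$ be any sequence of data, and let $r_n$ be the
radius of $D_n$. The following are equivalent.
\begin{enumerate}
\item[(i)] $K(\cL_n,q_n,\rho_n,D_n)\to\infty$.
\item[(ii)] For all $c,\xi>0$ and all beams $D_n'\subset D_n$ whose radii
satisfy $\inf_n r_n'/r_n>0$,
\[
\lambda_{D_n'}(\{v:(c\rho_n)^{d-1}\tau(q_n,v;c\rho_n)\geq\xi\})\to F(\xi),
\]
where $\tau$ refers to the lattice $\cL_n$.
\end{enumerate}
\end{thm}

The closest earlier result is due to Li \cite{Li}. It gives a rate in
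\eqref{MSlimit} for smooth $\lambda$ in any dimension, with unspecified
exponents and with constants depending on $\cL$, $q$ and $\lambda$. Its main
input is Kim's effective equidistribution theorem for affine lattices
\cite{Kim}. For $\cL=\Z^2$ and random $q$, Boca and Zaharescu \cite{BZ}
obtained the error $O(\rho^{1/8-\ve})$; see also Bykovskii and Ustinov
\cite{BU}. We do not improve these planar estimates.

For $d=2$ and smooth test functions, Str\"ombergsson \cite[Theorem 1.6]{Str15}
proved effective equidistribution uniformly in the base point. His majorant is
a close relative of $1/K$, and his theorem is the model for
Proposition~\ref{propHoro} below. McAdam \cite{McA} treats arbitrary base points
in the space of ordinary lattices. Short vectors of the $(d+1)$-dimensional
lattice above are used by Aggarwal, Das and Ghosh \cite{ADG} to control the base
point in Kim's theorem. The qualitative implication (i)$\Rightarrow$(ii) may
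also be within reach of Ratner's theorem and linearization.

\subsection{Narrow beams and rough densities}

We now fix $\cL$ and $q$. We say that $q$ has \emph{type} $\kappa$ if
$\dist(jq,\cL)\gg_{\cL,q} j^{1-\kappa}$ for all $j\geq1$. Almost every $q$ has
type $\kappa$ for every $\kappa>1+1/d$. For a probability measure $\lambda$ put
\[
E_\rho(\lambda)=\sup_{\xi\geq0}
\bigl|\lambda(\{v:\rho^{d-1}\tau(q,v;\rho)\geq\xi\})-F(\xi)\bigr|.
\]

\begin{cor}\label{corBeam}
Fix $\cL$ and $q\notin\Q\cL$. Let $D=D(v_0,r)$ with $r=r(\rho)$, and let
$\rho\to0$.
\begin{enumerate}
\item[(a)] If $r/\rho\to\infty$, then $E_\rho(\lambda_D)\to0$ uniformly in
$v_0$. If $q$ has type $\kappa$ and $r\geq\rho$, then
$E_\rho(\lambda_D)\ll_{\cL,q,\ve}(\rho/r)^{\theta/\kappa-\ve}$.
\item[(b)] If $r=C\rho$ with $C$ fixed, then $E_\rho(\lambda_D)\not\to0$ for
some $v_0$.
\item[(c)] If $r/\rho^d\to\infty$, then $E_\rho(\lambda_D)\to0$ in measure as a
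function of $v_0$.
\end{enumerate}
\end{cor}

By \eqref{Mink} and Theorem~\ref{thmIff}, property (ii) fails for every choice
of centers when $r/\rho^d$ is bounded. For $d=2$, the scale in (a) corresponds
to the known threshold for pieces of closed horocycles \cite{Str04}.

\begin{cor}\label{corHolder}
Fix $\cL$, a point $q$ of type $\kappa$, and $0<s\leq1$. If $\lambda$ has
density $\varphi\in C^s(S^{d-1})$, then for $\rho<1$
\[
E_\rho(\lambda)\ll_{\cL,q,s,\ve}\|\varphi\|_{C^s}\,
\rho^{\min(ds,\ \theta/\kappa-\ve)}.
\]
For $s<\theta/(d\kappa)$ this is optimal: if $A$ is a large constant, the
supremum of $E_\rho(\lambda)$ over densities with $\|\varphi\|_{C^s}\leq A$ has
exact order $\rho^{ds}$ as $\rho\to0$.
\end{cor}

For almost every $q$ and Lipschitz densities, the exponent is
$d(d-1)/(2(d+1)^2)-\ve$. This is $3/16-\ve$ for $d=3$, and it approaches $1/2$
as $d$ grows. Rational starting points have their own limit laws, and the
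method covers them too.

\begin{thm}\label{thmRat}
Let $\cL=\Z^dM_0$ with $M_0\in\SL(d,\R)$, and suppose that $\alpha=-qM_0^{-1}$
lies in $Q^{-1}\Z^d\setminus\Z^d$ for an integer $Q\geq2$. Let $F_\alpha(\xi)$
be the limit \eqref{MSlimit}, and let $K_0$ be the minimum \eqref{Kdef}
restricted to $j=0$. Then \eqref{rate} holds for $0\leq\xi\leq\xi_0$ with
$F_\alpha,K_0$ in place of $F,K$, and with a constant depending only on
$d,Q,\xi_0$.
\end{thm}

For fixed $\cL$ we have $K_0\gg_\cL r/\rho$. Since Lipschitz functions are dense
in $L^1(S^{d-1})$, Theorems~\ref{thmRate} and~\ref{thmRat} with $r=\pi$ contain
the convergence \eqref{MSlimit} in full.

\begin{remark}
We have not found the best exponent in Theorem~\ref{thmRate}, and we do not
expect it to be $\theta$. In particular, the true rate for smooth densities
remains open.
\end{remark}

\subsection{Outline of the paper}

As in \cite{MS}, the problem is to show that a long piece of a horosphere is
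equidistributed in the space of affine lattices. Section~\ref{secCyl} proves a
mean square bound for horospherical averages. In Section~\ref{secEqui} we
contract the horosphere, thicken it, and bound the density of the resulting
measure by counting $(d-1)$-tuples of dual lattice vectors. The loss in this
count is smaller than the gain in the mean square bound.
Section~\ref{secProofs} deduces the results stated above.

Thickening is Margulis' technique; see \cite{KM}. Playing a non-concentration
estimate against a spectral gap goes back to Sarnak and Xue \cite{SX} and
Bourgain and Gamburd \cite{BG}. For its use in unipotent dynamics see
Lindenstrauss and Mohammadi \cite{LM}.

\section{Empty cylinders in random affine lattices}\label{secCyl}

\subsection{Affine lattices}

Vectors are rows, written $y=(y_1,y_\perp)\in\R\times\R^{d-1}$. The group
$\ASL(d,\R)$ acts by $y(M,u)=yM+u$. The space of affine lattices is
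$X=\ASL(d,\Z)\backslash\ASL(d,\R)$. We write $\mu$ both for its invariant
probability measure and for the corresponding Haar measure. Put
\[
n(x)=\begin{pmatrix}1&x\\0&1_{d-1}\end{pmatrix}\quad(x\in\R^{d-1}),\qquad
a_s=\diag(s^{1-d},s,\dots,s)\quad(s>0).
\]
Then $yn(x)=(y_1,y_\perp+y_1x)$ and $n(x)a_s=a_sn(s^dx)$. We denote the mean
over the ball $\|x\|<R$ by $\av_{\|x\|<R}$, and set $\omega=\vol(\cB^{d-1}_1)$.

\subsection{Properties of the limit function}

For $Z\subset\R^d$ let $f_Z$ be the indicator function of
$\{\Lambda\in X:\Lambda\cap Z=\emptyset\}$. By
\cite[Theorem 3.1 and Corollary 4.1]{MS},
\begin{equation}\label{Fdef}
F(\xi)=\mu(f_Z),\qquad Z=(0,\xi)\times\cB_1^{d-1}.
\end{equation}
By invariance of $\mu$, the same holds for every round cylinder of volume
$\omega\xi$.

\begin{lem}\label{lemF}
The function $F$ is convex, $F(\xi)=1-\omega\xi+O(\xi^2)$, and
\[
0\leq F(\xi)-F(\xi')\leq\min(\omega,1/\xi)\,(\xi'-\xi)\qquad(0\leq\xi<\xi').
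\]
\end{lem}

\begin{proof}
Let $N=\#(\Lambda\cap Z)$. Averaging over translations shows that $N$ has mean
$\vol Z$. Together with Siegel's formula it shows that $N(N-1)$ has mean
$(\vol Z)^2$. The expansion follows, as does the Lipschitz constant $\omega$.

The difference $F(\xi)-F(\xi+h)$ is the probability that $\Lambda$ misses
$(-\xi,0)\times\cB_1^{d-1}$ and meets $[0,h)\times\cB_1^{d-1}$. This is
non-increasing in $\xi$, so $F$ is convex. Hence
$(F(\xi)-F(\xi'))/(\xi'-\xi)\leq(F(0)-F(\xi))/\xi\leq1/\xi$.
\end{proof}

In particular $F$ is positive and strictly decreasing on some interval
$[0,\xi_1]$. For $|\ve|\leq1/10$ define the possibly empty cylinder
\[
Z(\xi,\ve)=\bigl(-\ve,\ \xi+\ve(1+\xi)\bigr)\times\cB^{d-1}_{1+\ve},
\qquad f_{\xi,\ve}=f_{Z(\xi,\ve)}.
\]
Lemma~\ref{lemF} gives, uniformly in $\xi\geq0$,
\begin{equation}\label{stab}
\mu(f_{\xi,\ve})=F(\xi)+O(|\ve|).
\end{equation}

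\subsection{A mean square bound}

Let $\pi$ be the representation of the upper left copy of $\SL(2,\R)$ on the
space $L^2_0(X)$ of functions of mean zero. A unitary representation of
$\SL(2,\R)\ltimes\R^2$ without non-zero $\R^2$-invariant vectors is tempered
when restricted to $\SL(2,\R)$ \cite[Chapter V, \S3.3]{HT}. This implies that
$\pi$ is tempered, as follows.

For $d\geq3$, use a copy of $\SL(2,\R)\ltimes\R^2$ inside $\SL(d,\R)$. The
latter group acts ergodically on $X$, so by Moore's theorem $\R^2$ fixes no
non-zero vector of $L_0^2(X)$. For $d=2$, apply the statement to the orthogonal
complement of the translation invariant functions. The remaining part
$L^2_0(\SL(2,\Z)\backslash\SL(2,\R))$ is tempered because the modular surface
has no exceptional eigenvalue \cite[Chapter 11]{Iw}.

By \cite[Theorem 2]{CHH}, the matrix coefficients of unit $\SO(2)$-eigenvectors
in a tempered representation are bounded by the Harish-Chandra function. So for
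$\SO(2)$-eigenvectors $\phi,\psi\in L^2_0(X)$ and $x=(x_1,0,\dots,0)$,
\begin{equation}\label{temp}
|\langle\pi(n(x))\phi,\psi\rangle|\ll
\frac{\log(2+\|x\|)}{1+\|x\|}\,\|\phi\|\,\|\psi\|.
\end{equation}

\begin{lem}\label{lemVar}
For $\xi\geq0$, $|\ve|\leq1/10$, $R\geq2$ and $f=f_{\xi,\ve}$,
\[
\int_X\Bigl|\av_{\|x\|<R}f(\Lambda n(x))-\mu(f)\Bigr|^2d\mu(\Lambda)
\ll R^{-1}\log^4R.
\]
\end{lem}

\begin{proof}
Put $s=\max(1,\xi)^{1/d}$, $Z'=Z(\xi,\ve)a_s$ and $\phi=f_{Z'}-\mu(f_{Z'})$.
The cylinder $Z'$ lies within $O(s)$ of the origin. If $\xi\geq1$, its length
and radius are both $\asymp s$.

A rotation $k_\beta\in\SO(2)$ by a small angle $\beta$ moves the points of $Z'$
by $O(|\beta|s)$. Hence $Z'$ and its rotated image are both sandwiched between
two cylinders whose volumes differ by $O(|\beta|s^d)$. By Lemma~\ref{lemF},
$\|\pi(k_\beta)\phi-\phi\|^2\ll|\beta|$, and this is trivial for large $\beta$.

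Decompose $\phi=\sum_{m\in\Z}\phi_m$ into $\SO(2)$-eigenvectors. Taking
$\beta=1/N$ gives $\sum_{N\leq|m|<2N}\|\phi_m\|^2\ll1/N$. Therefore, for
$N\geq2$,
\[
\sum_{|m|\leq N}\|\phi_m\|\ll\log N,\qquad
\Bigl\|\sum_{|m|>N}\phi_m\Bigr\|\ll N^{-1/2}.
\]
Choose $N=(2+\|x\|)^2$ and apply \eqref{temp}. This gives
\[
\Bigl|\int_X\phi(\Lambda n(x))\phi(\Lambda)\,d\mu(\Lambda)\Bigr|
\ll\frac{\log^3(2+\|x\|)}{1+\|x\|}.
\]
The bound holds for all $x\in\R^{d-1}$, because $\phi$ is
$\SO(d-1)$-invariant. Since $f(\Lambda n(x))=f_{Z'}(\Lambda a_sn(s^dx))$ and
$s\geq1$, it also holds with $f-\mu(f)$ in place of $\phi$. Expand the square in
the lemma and integrate this bound.
\end{proof}

\subsection{Lattice points in boxes}

\begin{lem}\label{lemBox}
Let $\Gamma\subset\R^n$ be a lattice with no non-zero point in
$\prod_i[-c/A_i,c/A_i]$. Then every translate of $\prod_i[-CA_i,CA_i]$ contains
$O_{n,c,C}(A_1\cdots A_n)$ points of the dual lattice $\Gamma^*$.
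\end{lem}

\begin{proof}
Fix a Schwartz function $\psi\geq0$ with $\psi\geq1$ on $[-C,C]^n$ and with
Fourier transform supported in $[-c,c]^n$. Rescale and translate it so that it
majorizes the box, and sum over $\Gamma^*$. In Poisson's formula only the zero
frequency contributes.
\end{proof}

\section{Equidistribution of horospheres}\label{secEqui}

\subsection{The main estimate}

\begin{prop}\label{propHoro}
Let $K$ be sufficiently large in terms of $d$, and put $\delta=K^{-\theta}$. Let
$\Lambda=L+p\in X$, where $L$ is a lattice, and let $R>0$. Suppose that no
$(j,y)\neq(0,0)$ with $j\in\Z$, $y\in L+jp$ satisfies
\begin{equation}\label{hyp}
|j|\leq K,\qquad|y_1|\leq\delta K/R,\qquad\|y_\perp\|\leq K.
\end{equation}
Then for all $\xi\geq0$ and $|\ve|\leq1/20$,
\begin{equation}\label{horo}
\av_{\|x\|<R}f_{\xi,\ve}(\Lambda n(x))=F(\xi)+O(|\ve|+\delta\log^2K).
\end{equation}
\end{prop}

The proof occupies Sections~\ref{secThick}--\ref{secEnd}. Let $C_1\geq2$ be a
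large constant depending on $d$, and put
\[
H=\delta^{1+1/d}K,\qquad\eta=\delta/H,\qquad\sigma=C_1\delta^{1/d},\qquad
R'=R/H^d.
\]
The value of $\theta$ is chosen so that
\begin{equation}\label{Hrel}
H^{1-d}=\delta^{\,d+2+1/d}.
\end{equation}
Write $\Lambda'=\Lambda a_H^{-1}=L'+p'$. In these coordinates, \eqref{hyp} says
that no non-zero $(j,y)$ with $y\in L'+jp'$ satisfies
\begin{equation}\label{hyp2}
|j|\leq\frac1{\eta\delta^{1/d}},\qquad|y_1|\leq\frac1{R'\delta^{1/d}},\qquad
\|y_\perp\|\leq\frac1{\delta\cdot\delta^{1/d}}.
\end{equation}
Minkowski's theorem, applied to the points with $j=0$, gives
$R'\gg\delta^{-d}$.

The dual of the lattice $\{(j,y)\}$ consists of the pairs $(b,k)$ with
$k\in L'^*$ and $b+k\cdot p'\in\Z$. Let $t\geq\delta^{1/d}$, $k^0\in\R^{d-1}$
and $b^0\in\R$. Applying Lemma~\ref{lemBox} in dimensions $d$ and $d+1$, we
obtain
\begin{gather}
\#\{k\in L'^*:|k_1|\ll R't,\ \|k_\perp\|\leq t\}\ll R't^d,\label{count1}\\
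\#\Bigl\{k\in L'^*:
\begin{array}{c}|k_1|\ll R't,\quad\|k_\perp-k^0\|\leq\delta t,\\
\dist(k\cdot p'-b^0,\Z)\leq\eta t\end{array}\Bigr\}
\ll\eta R'\delta^{d-1}t^{d+1}.\label{count2}
\end{gather}

\subsection{Thickening}\label{secThick}

Let $\nu$ be the distribution of $\Lambda'n(x)$ for $x$ uniform in
$\|x\|<R'$. Define
\[
\Psi_\ve(z)=\av_{\|x\|<1}f_{\xi,\ve}(zn(x)a_H)
=\av_{\|x\|<H^d}f_{\xi,\ve}(za_Hn(x))\qquad(z\in X).
\]
The left side of \eqref{horo} equals $\int f_{\xi,\ve}(za_H)\,d\nu(z)$. Shifting
$x$ by at most $1$ changes $\nu$ by $O(1/R')$ in total variation. Hence
\begin{equation}\label{smooth}
\av_{\|x\|<R}f_{\xi,\ve}(\Lambda n(x))=\int\Psi_\ve\,d\nu+O(\delta).
\end{equation}
By Lemma~\ref{lemVar},
\begin{equation}\label{L2}
\|\Psi_\ve-\mu(f_{\xi,\ve})\|^2_{L^2(X)}\ll H^{-d}\log^4K
\qquad(|\ve|\leq1/10).
\end{equation}
We thicken $\nu$ by the set
\[
B=\{(M,u)\in\ASL(d,\R):\|M-1_d\|\leq\delta,\ \|u\|\leq\eta\},\qquad
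\mu(B)\asymp\delta^{d^2-1}\eta^d,
\]
where $\|M-1_d\|$ is the operator norm.

\begin{lem}\label{lemThick}
There is $C=C(d)$ such that for all $z\in X$ and $h\in B$,
\[
\Psi_{\ve+C\delta}(zh)-O(\delta)\leq\Psi_\ve(z)\leq
\Psi_{\ve-C\delta}(zh)+O(\delta).
\]
\end{lem}

\begin{proof}
Let $h=(M,u)$, and split $M$ into blocks $M_{ij}$ according to
$\R\times\R^{d-1}$. For $\|x\|<1$ put
\[
x'=(M_{11}x+M_{12})(M_{21}x+M_{22})^{-1}.
\]
Then $Mn(x)=n(x')M'$, where $M'=1_d+O(\delta)$ has upper right block zero.
Therefore
\[
hn(x)a_H=n(x')a_Hh',\qquad h'=(a_H^{-1}M'a_H,\ un(x)a_H).
\]
Conjugation by $a_H$ multiplies the lower left block of $M'$ by $H^{-d}$ and
fixes the diagonal blocks. The translation part of $h'$ is
$O(\eta H)=O(\delta)$. So for $\|y_\perp\|\leq2$, both $h'$ and its inverse
change $y_1$ by $O(\delta(1+|y_1|))$ and $y_\perp$ by $O(\delta)$. It follows
that
\[
Z(\xi,\ve-C\delta)\subset Z(\xi,\ve)h'\subset Z(\xi,\ve+C\delta),
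\]
and hence
\[
f_{\xi,\ve+C\delta}(zhn(x)a_H)\leq f_{\xi,\ve}(zn(x')a_H)\leq
f_{\xi,\ve-C\delta}(zhn(x)a_H).
\]
The map $x\mapsto x'$ is $O(\delta)$-close to the identity in $C^1$ on the unit
ball. Integrating over $x$ completes the proof.
\end{proof}

\subsection{Non-divergence}

For $z=L_z+p_z\in X$, let $\ell(z)$ be the length of a shortest non-zero vector
of $L_z^*$. If $z=\Lambda'n(x)$, then we may take $p_z=p'n(x)$, and
\begin{equation}\label{dual}
L_z^*=\{k(x):k\in L'^*\},\qquad k(x)=(k_1-k_\perp\cdot x,\ k_\perp),\qquad
k(x)\cdot p_z=k\cdot p'.
\end{equation}

\begin{lem}\label{lemCusp}
For $t\geq\delta^{1/d}$ we have $\nu(\{\ell\leq t\})\ll t^d$.
\end{lem}

\begin{proof}
Consider the primitive $k\in L'^*$ with $\|k(x)\|\leq t$ for some $\|x\|<R'$.
They satisfy $\|k_\perp\|\leq t$ and $|k_1|\leq t+R'\|k_\perp\|$. Put
\[
N(k)=\lfloor\min(R',t/\|k_\perp\|)\rfloor\geq1.
\]
The proportion of $x$ with $|k_1-k_\perp\cdot x|\leq t$ is $O(N(k)/R')$. The
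multiples $ik$, $1\leq i\leq N(k)$, satisfy $\|ik_\perp\|\leq t$ and
$|ik_1|\leq2R't$. They are distinct for distinct pairs $(i,k)$. So
\eqref{count1} gives $\sum_kN(k)\ll R't^d$.
\end{proof}

\subsection{Non-concentration}\label{secFlat}

Let $\nu'$ be the restriction of $\nu$ to $\{\ell\geq\sigma\}$. By
Lemma~\ref{lemCusp}, it has mass $1-O(\delta)$. The image of
$\nu'\times\mu(B)^{-1}\mu|_B$ under $(z,h)\mapsto zh$ has density
\[
g(w)=\frac1{\mu(B)}\int\#\{h\in B:zh=w\}\,d\nu'(z)
\]
with respect to $\mu$.

\begin{lem}\label{lemFlat}
We have $\|g\|^2_{L^2(X)}\ll\delta^{-d-1/d}H$.
\end{lem}

\begin{proof}
We first prove the pointwise bound
\begin{equation}\label{gpoint}
g(w)\ll\delta^{1-d}\eta^{-1}\ell(w)^{-d-1}.
\end{equation}
Since $\ell(zh)=(1+O(\delta))\ell(z)$, we may assume $\ell(w)\geq\sigma/2$.
Choose a reduced basis $m_1,\dots,m_d$ of $L_w^*$, so that
$\prod_i\|m_i\|\asymp1$. Then
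\[
\delta^{1/d}\leq\sigma/2\leq\|m_i\|\ll\sigma^{1-d},
\]
with an implied constant independent of $C_1$.

Suppose that $zh=w$, with $\ell(z)\geq\sigma$ and $h=(M,u)\in B$. Then the
vectors $m_i'=m_iM^{\mathrm t}$ lie in $L_z^*$ and satisfy
\begin{equation}\label{close}
\|m_i'-m_i\|\leq\delta\|m_i\|,\qquad
\dist(m_i'\cdot p_z-m_i\cdot p_w,\Z)\leq\eta\|m_i\|.
\end{equation}

We claim that $z$ and $w$ determine $h$. Two choices of $m_i'$ differ by
$O(\delta\sigma^{1-d})=O(C_1^{-d}\sigma)$, which is less than $\sigma$ when
$C_1$ is large. So the $m_i'$, and hence $M$, are unique. Two choices of $u$
differ by some $y\in L_w$ with $|m_i\cdot y|\leq2\eta\|m_i\|<1$ for all $i$, and
this forces $y=0$. Thus $\mu(B)g(w)$ is at most the proportion of $\|x\|<R'$ for
which $z=\Lambda'n(x)$ admits vectors $m_i'\in L_z^*$ satisfying \eqref{close}.

Expand $\det(m_1,\dots,m_d)=\pm1$ along the first coordinate. This yields an
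index $i_0$ with
\[
\bigl|\det(m_{i,\perp})_{i\neq i_0}\bigr|\geq\frac1{d\|m_{i_0}\|}
\gg\prod_{i\neq i_0}\|m_i\|.
\]
We now use \eqref{close} only for $i\neq i_0$. Write $m_i'=k^{(i)}(x)$ as in
\eqref{dual}. Then
\[
\|k^{(i)}_\perp-m_{i,\perp}\|\leq\delta\|m_i\|,\quad
|k_1^{(i)}|\ll R'\|m_i\|,\quad
\dist(k^{(i)}\cdot p'-m_i\cdot p_w,\Z)\leq\eta\|m_i\|.
\]
These conditions do not involve $x$. By \eqref{count2}, they leave
$O(\eta R'\delta^{d-1}\|m_i\|^{d+1})$ choices for $k^{(i)}$.

Fix a choice for each $i\neq i_0$. As $\delta$ is small, we still have
$|\det(k_\perp^{(i)})_{i\neq i_0}|\gg\prod_{i\neq i_0}\|m_i\|$. The $d-1$
inequalities
\[
|k_1^{(i)}-k_\perp^{(i)}\cdot x-m_{i,1}|\leq\delta\|m_i\|\qquad(i\neq i_0)
\]
therefore confine $x$ to a set of volume $O(\delta^{d-1})$. Altogether,
\[
\mu(B)g(w)\ll\frac{\delta^{d-1}}{R'^{\,d-1}}
\prod_{i\neq i_0}\bigl(\eta R'\delta^{d-1}\|m_i\|^{d+1}\bigr)
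\ll\delta^{d(d-1)}\eta^{d-1}\|m_{i_0}\|^{-d-1}.
\]
Dividing by $\mu(B)\asymp\delta^{d^2-1}\eta^d$ proves \eqref{gpoint}.

Now integrate \eqref{gpoint} against $g\,d\mu$, and apply Lemma~\ref{lemCusp} on
dyadic ranges of $\ell$:
\[
\int g^2\,d\mu\ll\delta^{1-d}\eta^{-1}\int_{\ell\geq\sigma}\ell^{-d-1}\,d\nu
\ll\delta^{1-d}\eta^{-1}\sigma^{-1}\ll\delta^{-d-1/d}H.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{propHoro}}\label{secEnd}

Average Lemma~\ref{lemThick} over $h\in B$ and integrate against $\nu'$. Since
$0\leq\Psi_\ve\leq1$ and $\nu'$ has mass $1-O(\delta)$,
\[
\int\Psi_{\ve+C\delta}\,g\,d\mu-O(\delta)\leq\int\Psi_\ve\,d\nu\leq
\int\Psi_{\ve-C\delta}\,g\,d\mu+O(\delta).
\]
For $\ve'=\ve\pm C\delta$, the Cauchy--Schwarz inequality, \eqref{L2},
Lemma~\ref{lemFlat} and \eqref{Hrel} give
\[
\Bigl|\int\bigl(\Psi_{\ve'}-\mu(f_{\xi,\ve'})\bigr)g\,d\mu\Bigr|
\ll\bigl(\delta^{-d-1/d}H^{1-d}\bigr)^{1/2}\log^2K=\delta\log^2K.
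\]
As $\int g\,d\mu=1-O(\delta)$, the proposition follows from \eqref{stab} and
\eqref{smooth}.\qed

\subsection{The case of rational $\alpha$}\label{secRat}

Let $\alpha\in Q^{-1}\Z^d\setminus\Z^d$, and let
$X_Q=\Gamma(Q)\backslash\SL(d,\R)$, with invariant probability measure $\mu_Q$.
The point $\Gamma(Q)M$ represents the affine lattice $(\Z^d+\alpha)M$. By
\cite[Theorem 3.1 and Corollary 4.1]{MS}, $F_\alpha(\xi)=\mu_Q(f_{\xi,0})$.

\begin{prop}\label{propRat}
Let $\Lambda=(\Z^d+\alpha)M$ and $\xi\leq\xi_0$, and assume the hypothesis of
Proposition~\ref{propHoro} only for $j=0$. Then \eqref{horo} holds with
$F_\alpha$ in place of $F$, and with a constant depending only on $d,Q,\xi_0$.
\end{prop}

\begin{proof}
We repeat the argument on $X_Q$, with $u=0$ in the definition of $B$. Three
estimates change.

First, the mean number of points of $(\Z^d+\alpha)M$ in a set is the volume of
that set \cite[Proposition 7.1]{MS}. For $\xi\leq\xi_0$ this gives \eqref{stab},
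and also the bound $\|\pi(k_\beta)\phi-\phi\|^2\ll|\beta|$ with $s=1$.

Second, \eqref{temp} holds on $X_Q$ for $d\geq3$, for the same reason as before.
For $d=2$, Selberg's bound $\lambda_1\geq3/16$ \cite[Chapter 11]{Iw} and
\cite{CHH} give \eqref{temp} with the decay factor replaced by its square root.
In either case \eqref{L2} holds with the bound $H^{1-d}\log^4K$.

Third, in Lemma~\ref{lemFlat} we drop the conditions involving $p'$. The
$d$-dimensional case of Lemma~\ref{lemBox} leaves $O(R'\delta^{d-1}\|m_i\|^d)$
choices for $k^{(i)}$, and now $\mu_Q(B)\asymp_Q\delta^{d^2-1}$. An equality
$zh=w$ in $X_Q$ implies the same equality of underlying lattices, so we obtain
$g(w)\ll\delta^{1-d}\ell(w)^{-d}$. Since $\ell\ll1$, this gives
$\|g\|^2\ll\delta^{1-d}\sigma^{-1}$.

By \eqref{Hrel}, the product of the two squared norms is $O(\delta^3\log^4K)$,
which suffices. All other steps use \eqref{hyp2} only for $j=0$.
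\end{proof}

\section{Proofs of the limit theorems in Section \ref{secIntro}}
\label{secProofs}

\subsection{Proofs of Theorems \ref{thmRate} and \ref{thmRat}}

We may assume that $K$ is large. Put $K'=K/6$, $\delta=K'^{-\theta}$ and
$T=\xi\rho^{1-d}$. Minkowski's theorem for the points with $j=0$ gives
$\rho^d\ll K^{-d}\ll\delta$. Write
\[
G(v)=\mathbf 1\{\tau(q,v;\rho)\geq T\}-F(\xi).
\]
Extend $\varphi$ by zero outside $D$. Its mean over $D(v,\delta r)$ is
$\varphi(v)+O(\delta)$ unless $v$ is within $\delta r$ of $\partial D$. These
exceptional $v$ have volume $O(\delta\vol D)$. By Fubini's theorem,
\[
\int\varphi G\,d\lambda_D=
\int\varphi(v_1)\Bigl(\int G\,d\lambda_{D(v_1,\delta r)}\Bigr)d\lambda_D(v_1)
+O(\delta).
\]
It therefore suffices to show that the inner integral is $O(\delta\log^2K)$ for
every $v_1\in D$.

Rotate all the data so that $v_1=(1,0,\dots,0)$. Parametrize $D(v_1,\delta r)$
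by
\[
v=\frac{(1,-x)}{\sqrt{1+\|x\|^2}},\qquad\|x\|<\tan(\delta r).
\]
The uniform measure on the cap has density $1+O(\delta)$ with respect to the
uniform measure in $x$. Put
\[
\Lambda=(\cL-q)a_{1/\rho},\qquad R=\rho^{-d}\tan(\delta r).
\]
We claim that, for a suitable $C=C(d)$,
\begin{equation}\label{sandwich}
f_{\xi,C\delta}(\Lambda n(\rho^{-d}x))\leq\mathbf 1\{\tau(q,v;\rho)\geq T\}
\leq f_{\xi,-C\delta}(\Lambda n(\rho^{-d}x)).
\end{equation}
Note that $\Lambda n(\rho^{-d}x)=(\cL-q)n(x)a_{1/\rho}$.

If $\tau<T$, then some $p\in\cL-q$ equals $tv+w$ with $0<t<T$ and $\|w\|<\rho$.
Then
\[
pn(x)=\Bigl(\frac t{\sqrt{1+\|x\|^2}}+w_1,\ w_\perp+w_1x\Bigr),
\]
so $pn(x)a_{1/\rho}\in Z(\xi,C\delta)$. This proves the first inequality.
Conversely, let $p\in\cL-q$ satisfy $pn(x)a_{1/\rho}\in Z(\xi,-C\delta)$. Then
$p=p_1(1,-x)+(0,w')$ with $0<p_1<(1-C\delta)T$ and $\|w'\|<\rho$. Hence
$\tau<T$, and \eqref{sandwich} is proved.

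It remains to check the hypothesis of Proposition~\ref{propHoro}, with $K'$ in
place of $K$. Since $\tan(\delta r)\geq\delta r$, a non-zero solution of
\eqref{hyp} would give $(j,y)\neq(0,0)$ with $y\in\cL+jq$ and
\[
|j|\leq K',\qquad|y\cdot v_1|\leq K'\rho/r,\qquad\dist(y,\R v_1)\leq K'\rho.
\]
Then $r\|y\|\leq(1+\pi)K'\rho$ and
\[
\dist(y,\R v_0)\leq\dist(y,\R v_1)+r\|y\|\leq(2+\pi)K'\rho.
\]
As $2+\pi<6$, this contradicts \eqref{Kdef}. So Proposition~\ref{propHoro}
applies to both sides of \eqref{sandwich}, and Theorem~\ref{thmRate} follows.
The same argument with $K_0$ and Proposition~\ref{propRat} proves
Theorem~\ref{thmRat}.\qed

\subsection{Proof of Theorem \ref{thmIff}}

If $D'\subset D$ has radius $r'$, then
$K(\cL,q,\rho,D)\ll K(\cL,q,c\rho,D')$, with a constant depending only on $c$
and a lower bound for $r'/r$. Hence (i) implies (ii), by Theorem~\ref{thmRate}.

Now assume (ii), and suppose that $K\leq K_*$ along a subsequence. We pass to
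this subsequence and drop the index $n$. Replacing $D$ by the concentric beam of
radius $r/4$ preserves both assumptions, so we may take $r<1$. There is
$(j,y)\neq(0,0)$ with $y\in\cL+jq$ and
\begin{equation}\label{obst}
0\leq j\leq K_*,\qquad r\|y\|\leq K_*\rho,\qquad
\dist(y,\R v)\leq2K_*\rho\quad\text{for all }v\in D.
\end{equation}
We may assume that $j$ is constant. For constants $c>0$ and small $\xi>0$, put
\[
\varrho=c\rho,\qquad T=\xi\varrho^{1-d}.
\]

\smallskip\noindent\emph{Step 1: $r/\rho^d\to\infty$.}
Otherwise, along a subsequence, we can fix $c$ so large that $Tr\leq\varrho/2$.
Every ray of the beam then stays within $\varrho/2$ of the central ray up to
time $T$. If $\tau(q,v_0;\varrho)<T$, then $\tau(q,v;2\varrho)<T$ for all
$v\in D$. If not, then $\tau(q,v;\varrho/2)\geq T$ for all $v\in D$. One of
these alternatives occurs infinitely often. This contradicts (ii), because
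$0<F(2^{\pm(d-1)}\xi)<1$.

Consequently, for all fixed $c$ and $\xi$,
\begin{equation}\label{small}
\varrho=o(Tr),\qquad\|y\|=o(T).
\end{equation}

\smallskip\noindent\emph{Step 2: counting shadows.}
Let $S=\{q+tv:v\in D,\ T/2<t<T\}$. Rescale space by $1/T$ along $v_0$ and by
$1/(Tr)$ orthogonally to $v_0$. After rescaling, $S$ has diameter $O(1)$ and
contains a ball of radius $\gg1$.

Fix $\ve>0$. Consider a sub-beam of radius $\ve r$ and a subinterval of
$(T/2,T)$ of length $\ve T$. They define a part of $S$ of rescaled diameter
$O(\ve)$. By (ii) and the strict monotonicity of $F$ near $0$, a first collision
occurs in this part for large $n$. By \eqref{small}, the rescaled lattice is
therefore $O(\ve)$-dense in a ball of radius $\gg1$. Taking differences, it
contains $d$ independent vectors of length $O(\ve)$. Since $\ve$ is arbitrary,
its covering radius tends to $0$. The same then holds for its sublattices of
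bounded index.

Let $\cL'$ be a coset of a sublattice of $\cL$ of fixed index $\iota$, and fix
$b>0$. We claim that
\begin{equation}\label{shadow}
\sum_p\lambda_D\bigl(\{v:(q+\R_{>0}v)\cap(p+\cB^d_{b\varrho})\neq\emptyset\}
\bigr)\longrightarrow\frac{b^{d-1}\omega\xi}{2\iota},
\end{equation}
where $p$ runs over the points of $\cL'$ with
$T/2-o(T)\leq\|p-q\|\leq T+o(T)$.

Indeed, the directions meeting $p+\cB^d_{b\varrho}$ form a cap of radius $o(r)$
and of volume $(1+o(1))\,\omega(b\varrho/\|p-q\|)^{d-1}$. This cap lies inside
$D$ for $p\in S$, and the term is absent for $p\notin S$, except when $p$ is in
an $o(1)$-neighborhood of the rescaled boundary of $S$. That neighborhood is
negligible. The sum is thus a Riemann sum for
\[
\frac1{\iota\vol D}\int_S\omega\Bigl(\frac{b\varrho}{\|p-q\|}\Bigr)^{d-1}dp
=\frac{b^{d-1}\omega\xi}{2\iota}.
\]

\smallskip\noindent\emph{Step 3: a fixed proportion of the scatterers is
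redundant.}
Put $P=\lambda_D(\{v:T/2\leq\tau(q,v;\varrho)<T\})$. By (ii) and
Lemma~\ref{lemF},
\begin{equation}\label{Plim}
P\to F(\xi/2)-F(\xi)=\omega\xi/2+O(\xi^2).
\end{equation}

Suppose that $j=0$. We may take $y$ primitive in $\cL$. Choose a sublattice
$\cL'$ of index $2$ that does not contain $y$. For every $p\in\cL$, either $p$
or $p+y$ lies in $\cL'$. By \eqref{obst} and \eqref{small}, a ray of the beam
that meets $p+\cB^d_\varrho$ at a time in $[T/2,T]$ also meets
$p+y+\cB^d_{b\varrho}$, where $b=1+2K_*/c$. So \eqref{shadow} gives
\[
\limsup P\leq b^{d-1}\omega\xi/4.
\]
For large $c$ and small $\xi$ this contradicts \eqref{Plim}.

Suppose that $j\geq1$, and take $c\geq2K_*$. Since $y-jq\in\cL$, the set
$\cL'=(1+j)\cL+y-jq$ is a coset of index $(1+j)^d$ in $\cL$. Each $p\in\cL'$ has
a companion $\tilde p\in\cL$ with
\[
\tilde p-q=\frac{p-q-y}{1+j}.
\]
Let a ray of the beam, with direction $v$, enter $p+\cB_\varrho^d$ at a time
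$t\in[T/2,T]$. By \eqref{obst} and \eqref{small},
\[
\dist(\tilde p-q,\R v)<\frac{\varrho+2K_*\rho}{1+j}\leq\varrho,\qquad
(\tilde p-q)\cdot v=\frac{t+o(T)}{1+j}\in(0,t).
\]
So the ray has already met $\tilde p+\cB^d_\varrho$. Hence no collision counted
by $P$ occurs at a point of $\cL'$. Applying \eqref{shadow} to the other cosets
gives
\[
\limsup P\leq\bigl(1-(1+j)^{-d}\bigr)\omega\xi/2.
\]
For small $\xi$ this again contradicts \eqref{Plim}.\qed

\subsection{Proofs of the corollaries}

Fix $\cL$ and $q\notin\Q\cL$, and let $\lambda_S$ be the uniform probability
measure on $S^{d-1}$. For $N\geq1$ put
\[
\Delta(N)=\min\{\|y\|:y\in\cL+jq,\ |j|\leq2N,\ (j,y)\neq(0,0)\}>0.
\]
If $q$ has type $\kappa$, then $\Delta(N)\gg N^{1-\kappa}$. In this subsection,
implied constants may depend on $\cL$ and $q$.

\begin{lem}\label{lemBad}
For $N\geq1$,
\[
\lambda_S(\{v:K(\cL,q,\rho,D(v,r))\leq N\})\ll N^d\Delta(N)^{-d}\rho^d/r.
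\]
\end{lem}

\begin{proof}
The points $y\in\cL+jq$ with $|j|\leq N$ are $\Delta(N)$-separated, and $0$ is
one of them. So the sum of $\|y\|^{1-d}$ over those with $0<\|y\|\leq N\rho/r$
is $O(\Delta(N)^{-d}N\rho/r)$. For each such $y$, the set of $v$ with
$\dist(y,\R v)\leq N\rho$ has measure $O((N\rho/\|y\|)^{d-1})$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corBeam}]
If $K\leq N$, then $\Delta(N)\leq N\rho/r$. So $K\to\infty$ uniformly in $v_0$
when $r/\rho\to\infty$, and $K\gg(r/\rho)^{1/\kappa}$ when $q$ has type $\kappa$
and $r\geq\rho$. Theorem~\ref{thmRate} now gives (a). Together with
Lemma~\ref{lemBad} it gives (c).

For (b), let $v_0$ point from $q$ towards some $p\in\cL$. Every direction within
angle $\rho/\|p-q\|$ of $v_0$ has $\tau\leq\|p-q\|$. These directions make up a
proportion at least $c_0>0$ of $D(v_0,C\rho)$, independently of $\rho$. Choose
$\xi>0$ with $F(\xi)>1-c_0/2$. Then $E_\rho(\lambda_D)\geq c_0/2$ for small
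$\rho$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corHolder}]
After decreasing $s$ if necessary, it suffices to prove the bound
$O(\rho^{ds})$ for $s<\theta/(d\kappa)$ and $\|\varphi\|_{C^s}\leq1$. Choose
$\theta'$ with $sd\kappa<\theta'<\theta$, and put $\gamma=\theta'/(d\kappa)>s$.
By Lemma~\ref{lemBad}, the set where $K\leq N$ has measure
$O(N^{d\kappa}\rho^d/r)$. Summing over dyadic $N$, we get for $\rho^d\leq r\leq1$
\begin{equation}\label{Kav}
\int\min\bigl(1,K(\cL,q,\rho,D(v,r))^{-\theta'}\bigr)\,d\lambda_S(v)
\ll(\rho^d/r)^\gamma.
\end{equation}

Let $r_i=2^{-i}$, and let $I$ be maximal with $r_I\geq\rho^d$. Mollify $\varphi$
at the scales $r_i$ and take successive differences. This gives
\[
\varphi=\sum_{i=0}^I\psi_i+O(\rho^{ds}),\qquad
\|\psi_i\|_\infty\ll r_i^s,\qquad\operatorname{Lip}(\psi_i)\ll r_i^{s-1}.
\]
Let $G(v)=\mathbf 1\{\rho^{d-1}\tau(q,v;\rho)\geq\xi\}-F(\xi)$. The measure
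$\lambda_S$ is the mean of $\lambda_{D(v,r_i)}$ over $v$. So
Theorem~\ref{thmRate} and \eqref{Kav} give
\[
\Bigl|\int\psi_iG\,d\lambda_S\Bigr|\ll r_i^s(\rho^d/r_i)^\gamma,
\]
uniformly in $\xi$. Since $\gamma>s$, the sum over $i\leq I$ is $O(\rho^{ds})$.

For the lower bound, fix a small $\xi>0$ and put $T=\xi\rho^{1-d}$. The set
$U=\{v:\tau(q,v;\rho/2)<T\}$ has measure tending to $1-F(2^{1-d}\xi)>0$. Define
\[
\psi(v)=\max\bigl(0,\ 1-2T\dist(v,U)/\rho\bigr).
\]
Wherever $\psi(v)>0$ we have $\tau(q,v;\rho)<T$. Hence, for small $\rho$,
\[
-\int\psi G\,d\lambda_S=F(\xi)\int\psi\,d\lambda_S\gg1.
\]
Also $\|\rho^{ds}\psi\|_{C^s}\ll1$, because $T/\rho=\xi\rho^{-d}$. So of the two
probability densities proportional to $1$ and to $1+\rho^{ds}\psi$, both have
bounded $C^s$ norm and at least one has $E_\rho\gg\rho^{ds}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADG} G. Aggarwal, S. Das and A. Ghosh, Effective
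multi-equidistribution for translates of unipotent flows and central limit
theorems in inhomogeneous Diophantine approximation, arXiv:2605.00507.

\bibitem{BZ} F. P. Boca and A. Zaharescu, The distribution of the free path
lengths in the periodic two-dimensional Lorentz gas in the small-scatterer
limit, Comm. Math. Phys. 269 (2007), 425--471.

\bibitem{BG} J. Bourgain and A. Gamburd, Uniform expansion bounds for Cayley
graphs of $\SL_2(\mathbb F_p)$, Ann. of Math. 167 (2008), 625--642.

\bibitem{BU} V. A. Bykovskii and A. V. Ustinov, The statistics of particle
trajectories in the inhomogeneous Sinai problem for a two-dimensional lattice,
Izv. Math. 73 (2009), 669--688.

\bibitem{CHH} M. Cowling, U. Haagerup and R. Howe, Almost $L^2$ matrix
coefficients, J. Reine Angew. Math. 387 (1988), 97--110.

\bibitem{HT} R. Howe and E. C. Tan, \emph{Non-abelian harmonic analysis},
Springer, 1992.

\bibitem{Iw} H. Iwaniec, \emph{Spectral methods of automorphic forms}, 2nd ed.,
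Amer. Math. Soc., 2002.

\bibitem{Kim} W. Kim, Effective equidistribution of expanding translates in the
space of affine lattices, Duke Math. J. 173 (2024); arXiv:2110.00706.

\bibitem{KM} D. Kleinbock and G. A. Margulis, Bounded orbits of
nonquasiunipotent flows on homogeneous spaces, Amer. Math. Soc. Transl. Ser. 2,
171 (1996), 141--172.

\bibitem{Li} S. Li, Asymptotics of the free path length in the periodic Lorentz
gas in the Boltzmann-Grad limit, arXiv:2401.08158.

\bibitem{LM} E. Lindenstrauss and A. Mohammadi, Polynomial effective density in
quotients of $\mathbb H^3$ and $\mathbb H^2\times\mathbb H^2$, Invent. Math. 231
(2023), 1141--1237.

\bibitem{MS} J. Marklof and A. Str\"ombergsson, The distribution of free path
lengths in the periodic Lorentz gas and related lattice point problems, Ann. of
Math. 172 (2010), 1949--2033.

\bibitem{McA} T. McAdam, Almost-primes in horospherical flows on the space of
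lattices, arXiv:1802.08764.

\bibitem{SX} P. Sarnak and X. Xue, Bounds for multiplicities of automorphic
representations, Duke Math. J. 64 (1991), 207--227.

\bibitem{Str04} A. Str\"ombergsson, On the uniform equidistribution of long
closed horocycles, Duke Math. J. 123 (2004), 507--547.

\bibitem{Str15} A. Str\"ombergsson, An effective Ratner equidistribution result
for $\SL(2,\R)\ltimes\R^2$, Duke Math. J. 164 (2015), 843--902.

\end{thebibliography}

\end{document}
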